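\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\thm}[2]{\medskip\noindent{\bf #1 }{\it #2}\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf A radial principle for elliptic equations with a source term depending on the function and its gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We prove that a nonconstant bounded entire solution of $-\Delta u=f(u,|\nabla u|)$ is controlled by a monotone radial or planar solution which has the same infimum, the same supremum and a larger gradient on every level. No scaling, monotonicity or variational structure is assumed, and the result holds for quasilinear operators and under lower Ricci bounds. It reduces the Liouville problem for nonnegative sources to an ordinary differential equation. In particular, if $f\ge0$ and $f(\cdot,0)=0$, nonconstant bounded positive solutions exist in $\R^N$ if and only if radial ones do. Examples show that neither the boundedness nor the condition $f(\cdot,0)=0$ can be dropped. We deduce explicit Liouville theorems up to the critical exponent, and we prove a uniform estimate on the sphere conjectured by Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron.}\smallskip

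\noindent{\footnotesize{\it 2020 Mathematics Subject Classification}. 35B53, 35J62, 35B45, 58J05.\\
{\it Key words}. Liouville theorems; Bernstein method; gradient estimates; ground states; Ricci curvature.}

\tableofcontents

\section{Introduction}

This article deals with the bounded solutions, in $\R^N$ or on a complete manifold, of
\begin{equation}\label{E}
-\Delta_Au=f(u,|\nabla u|),\qquad \Delta_Au:=\operatorname{div}\Big(A(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big).
\end{equation}
The choice $A(\xi)=\xi$ gives the Laplacian, and $A(\xi)=\xi^{m-1}$ gives the $m$-Laplacian $\Delta_m$. The guiding example is
\begin{equation}\label{pq}
-\Delta u=u^p|\nabla u|^q,\qquad p\ge0,\quad 0\le q<2,\quad p+q>1 .
\end{equation}
Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} showed that \eqref{pq} has nonconstant positive radial solutions in $\R^N$ exactly when $q<1$ and
$$(N-2)p+(N-1)q\ge N+\frac{2-q}{1-q}.$$
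They excluded nonradial solutions in part of the remaining range. After progress by Ma and Wu \cite{MW} and by Lu \cite{Lu}, the gap was closed by Wu, Yan and Zhu \cite{WYZ1}, also for $\Delta_m$. For $q=0$ the corresponding theorems are those of Gidas and Spruck \cite{GS} and of Serrin and Zou \cite{SZ}.

These proofs use an identity or an auxiliary function fitted to the nonlinearity, and the radial threshold emerges at the end of a computation. We show that its appearance is an instance of a principle valid for all equations \eqref{E}.

We always assume that $A\in C^2((0,\infty))$ is positive and that
$$0<\lambda_0\le\lambda(\xi):=\xi A'(\xi)/A(\xi)\le\lambda_1<\infty .$$
We say that $f$ is {\it admissible on $[\beta,\alpha]$} if it is continuous on $[\beta,\alpha]\times[0,\infty)$, is $C^1$ on $(\beta,\alpha)\times(0,\infty)$, and has natural growth:
\begin{equation}\label{nat}
|f(s,\xi)|\le C\big(1+\xi A(\xi)\big).
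\end{equation}
A {\it manifold} is a complete connected Riemannian manifold of dimension $N\ge2$, without boundary, with bounded curvature and positive injectivity radius. This includes $\R^N$ and all closed manifolds. Solutions are $C^1$ weak solutions. Our main result is the following.

\thm{Theorem A}{Let $M$ be a manifold with $\Ric\ge(N-1)\kappa$, $\kappa\in\R$. Let $u$ be a nonconstant bounded solution of \eqref{E} on $M$, let $\beta=\inf u$, $\alpha=\sup u$, and let $f$ be admissible on $[\beta,\alpha]$. Assume that
\begin{equation}\label{R}
\text{every }s\in(\beta,\alpha)\text{ is attained by }u\text{ at some point where }\nabla u\ne0 .
\end{equation}
Then there exist an interval $(a,b)$, a positive solution $\vp$ of $\vp''+\kappa\vp=0$ on $(a,b)$, and a decreasing diffeomorphism $v:(a,b)\to(\beta,\alpha)$ such that
\begin{equation}\label{model}
\big(\vp^{N-1}A(|v'|)\big)'=\vp^{N-1}f(v,|v'|),\qquad v'(a^+)=v'(b^-)=0,
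\end{equation}
and
\begin{equation}\label{grad}
|\nabla u|\le |v'|\circ v^{-1}(u)\qquad\text{on }\{\beta<u<\alpha\}.
\end{equation}
Condition \eqref{R} is automatic if $f\ge0$, or if $\Delta_A=\Delta$ and $f$ is locally Lipschitz.}

When $\kappa=0$ the function $\vp$ is affine, so $v$ is a planar or a radial solution of \eqref{E} in a region of $\R^N$.

Estimates of the form \eqref{grad} have two classical sources. Modica \cite{Mo} compared $u$ with a one-dimensional solution, and Andrews and Xiong \cite{AX} extended this to general isotropic equations. For eigenfunctions, Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ} used the models \eqref{model} and found one with the same range as $u$; see Valtorta \cite{Va} for $\Delta_m$. Their argument relies on the homogeneity of the equation. Our Bochner computation at a contact point is theirs. Computations of the same kind, with multipliers obtained from differential equations, are used by Zhang \cite{Zh} and in \cite{WYZ1}.

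For a general $f$ the models are not ordered and no comparison principle holds between them. The new point is that none is needed. We regard the largest gradient of $u$ on each level as a lower solution of a second order equation in the variable $s=u$, and we construct a model above it by shooting.

\smallskip
We call $f$ a {\it source} if $f\ge0$ and $f$ is admissible on $[0,S]$ for every $S>0$. An {\it exterior ground state} is a positive function $v\in C^1([a,\infty))$, $a\ge0$, such that
\begin{equation}\label{gs}
\big(r^{N-1}A(|v'|)\big)'=r^{N-1}f(v,|v'|),\qquad v'(a)=0,\qquad v'<0\ \text{ on }(a,\infty).
\end{equation}
These functions decide the Liouville problem.

\thm{Theorem B}{Let $f$ be a source.

\noindent (i) Equation \eqref{E} has a nonconstant bounded positive solution on some $N$-dimensional manifold with $\Ric\ge0$ if and only if there exists an exterior ground state.

\noindent (ii) Assume $f(\cdot,0)=0$. For each such solution there is a positive radial solution in $\R^N$ with the same infimum and supremum. In particular \eqref{E} has a nonconstant bounded positive solution in $\R^N$ if and only if it has a radial one.}

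\thm{Corollary B-1}{Let $f$ be a source such that $f(s,\xi)/A(\xi)$ is bounded as $\xi\to0$, locally uniformly in $s>0$. Then every bounded positive solution of \eqref{E} on a manifold with $\Ric\ge0$ is constant.}

This applies to $-\Delta_mu=g(u)|\nabla u|^q$ with $m-1\le q\le m$, whatever the size or the oscillation of $g$. For smaller $q$ we obtain the following.

\thm{Theorem C}{Let $1<m<N$, $0\le q<m-1$ and
$$p_c=m-1-q+\frac{(m-1)(m-q)^2}{(N-m)(m-1-q)} .$$
Let $g\in C([0,\infty))\cap C^1((0,\infty))$ be positive on $(0,\infty)$ and satisfy
\begin{equation}\label{poh}
sg(s)\le(p_c+1)\int_0^sg(t)\,dt\qquad\text{for all }s>0 .
\end{equation}
If $u$ is a nonconstant bounded positive solution of $-\Delta_mu=g(u)|\nabla u|^q$ on a manifold with $\Ric\ge0$, then $g(s)=cs^{p_c}$ on $(0,\sup u)$.}

The exponent $p_c$ is the sharp one of \cite{WYZ1}, and the solutions in $\R^N$ for $g(s)=cs^{p_c}$ are classified in \cite{CGS,Zh,WYZ2}. For $q=0$, \eqref{poh} is the Pohozaev condition familiar from radial solutions. It is weaker than the monotonicity of $s^{-p_c}g(s)$ assumed in \cite{LZ,Zh}. Other non-homogeneous terms $g(u)$ are studied in \cite{QS} and in the recent preprint \cite{SLD}, and we claim no priority for the case $q=0$.

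The next theorem extends the Gidas--Spruck condition to terms which are not products.

\thm{Theorem D}{Let $N\ge3$ and $\Delta_A=\Delta$. Let $f$ be a source with $f_s$ continuous on $(0,\infty)\times[0,\infty)$, and assume
\begin{equation}\label{deg}
f_\xi\ge0,\qquad sf_s+\xi f_\xi\le\frac{N+2}{N-2}\,f\qquad\text{for }s,\xi>0 .
\end{equation}
Then every nonconstant bounded positive solution of \eqref{E} on a manifold with $\Ric\ge0$ solves $-\Delta u=cu^{\frac{N+2}{N-2}}$ for some $c>0$.}

Condition \eqref{deg} is preserved under sums. For bounded solutions, it covers at once the range $p+q\le\frac{N+2}{N-2}$ found for \eqref{pq} in \cite{Lu} and the terms $u^p+M|\nabla u|^{2p/(p+1)}$, $M>0$, treated in \cite{MWZ}.

\smallskip
The separable solutions of \eqref{pq} lead to the equation
\begin{equation}\label{sph}
-\Delta\omega+\mu\omega=\omega^p\big(\gamma^2\omega^2+|\nabla\omega|^2\big)^{q/2},\qquad \mu,\gamma>0,
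\end{equation}
on $S^n$, $n=N-1$. When $(n-2)p+(n-1)q<n$, it is proved in \cite{BGV} that $\omega\le C\mu^a\gamma^{-q/(p+q-1)}$ for some $a>0$. It is conjectured in Section 4.1 of that paper that $\omega$ is bounded by a fixed multiple of the constant solution. We prove this in a larger range.

\thm{Theorem E}{Let $n\ge2$, $0\le q\le2$, $p\in\R$, $p+q>1$ and $(n-2)(p+q)<n+2$. There is $C=C(n,p+q)$ such that every positive solution of \eqref{sph} on a closed $n$-dimensional manifold with $\Ric\ge0$ satisfies
$$\omega\le C\big(\mu\gamma^{-q}\big)^{\frac1{p+q-1}} .$$}

For $q=0$ and $p=\frac{n+2}{n-2}$ the conformal factors of $S^n$ violate this estimate.

All our results concern bounded solutions, whereas for pure powers \cite{WYZ1} also treats unbounded ones. Our last theorem shows that in the present generality both hypotheses of Theorem B(ii) are needed.

\thm{Theorem F}{(i) For all large $N$ there is a source $f=f(s)$, smooth and positive for $s>0$, such that $-\Delta u=f(u)$ has a bounded positive solution in $\R^N$ but no positive radial solution.

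\noindent (ii) For $N\ge5$ there is a source $f$ with $f(\cdot,0)=0$ such that $-\Delta u=f(u,|\nabla u|)$ has an unbounded positive solution in $\R^N$, although all its bounded positive solutions, and hence all its positive radial ones, are constant.}

Theorem A is proved in Section 2, Theorems B, C and D in Section 3, and Theorem E in Section 4. Section 5 contains the examples, and one algebraic identity is checked in the Appendix. The letters $c$ and $C$ denote positive constants which may vary from line to line.

\section{Gradient estimates}

In this section $M$, $u$, $\alpha$ and $\beta$ are as in Theorem A.

\subsection{The gradient profile}

For $s\in[\beta,\alpha]$ we set
$$\Psi(s)=\lim_{\delta\to0}\ \sup\{|\nabla u(x)|:\ |u(x)-s|<\delta\}.$$
This function is upper semicontinuous and $|\nabla u|\le\Psi(u)$.

\begin{lemma}\label{prof}
The function $\Psi$ is bounded and $\Psi(\beta)=\Psi(\alpha)=0$. Under \eqref{R} it has a positive lower bound on each compact subset of $(\beta,\alpha)$. Condition \eqref{R} holds in the two cases mentioned in Theorem A.
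\end{lemma}

\noindent{\it Proof.} Bounded solutions of \eqref{E} satisfy interior $C^{1,\theta}$ estimates under the growth condition \eqref{nat}, see \cite[Theorem 1.7]{Li}. We apply them in harmonic charts of uniform size and find that $\nabla u$ is bounded and uniformly continuous. If $|\nabla u(x)|\ge\delta$, we follow the geodesics issued from $x$ in the directions $\pm\nabla u(x)$ and get $\beta+c(\delta)\le u(x)\le\alpha-c(\delta)$. Hence $\Psi$ vanishes at $\beta$ and $\alpha$. A noncritical point on the level $s$ gives a positive lower bound for $\Psi$ near $s$.

Let $s\in(\beta,\alpha)$. There is a small geodesic ball $B$ in which $u>s$, with a point $x_0\in\partial B$ where $u=s$. Let $d$ be the distance to its centre, and define $\zeta(d)$ by $\zeta=0$ on $\partial B$ and $A(-\zeta')=\ve e^{-Cd}$. For $C$ large, $\Delta_A\zeta\ge0$ in an annulus adjacent to $\partial B$. If $f\ge0$ and $\ve$ is small, weak comparison gives $u-s\ge\zeta$ there, so $\nabla u(x_0)\ne0$.

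In the Lipschitz case, $|\Delta u+f(s,0)|\le C(|u-s|+|\nabla u|)$. The classical Hopf lemma then applies to $u-s$ if $f(s,0)\ge0$, and to $s-u$, in a ball where $u<s$, otherwise. \qed

\subsection{A Bernstein inequality at contact points}

Put $k(s,\xi)=f(s,\xi)/A(\xi)$. With a positive $C^2$ function $\psi(s)$ we associate
$$H(s)=\lambda(\psi(s))\,\psi'(s)+k(s,\psi(s)).$$
If $|\nabla u|=\psi(u)$, then $H$ is the mean curvature of the level sets of $u$.

\begin{lemma}\label{touch}
Let $s_0\in(\beta,\alpha)$. If $\psi\ge\Psi$ near $s_0$ and $\psi(s_0)=\Psi(s_0)>0$, then
$$\psi H'\ge\frac{H^2}{N-1}+(N-1)\kappa\qquad\text{at }s_0 .$$
\end{lemma}

\noindent{\it Proof.} After adding $(s-s_0)^4$ to $\psi$, we may assume that $\psi>\Psi$ on $J\setminus\{s_0\}$, where $J\subset(\beta,\alpha)$ is a compact interval centred at $s_0$. On $D=\{u\in J\}$ we set
$$w=\int_u^{s_0}\frac{ds}{\psi(s)},\qquad z=|\nabla w|^2=\frac{|\nabla u|^2}{\psi(u)^2}.$$
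Then $\sup_Dz=1$, and $u\to s_0$ along every sequence on which $z\to1$.

Where $z>0$ the equation is nondegenerate and $f$ is $C^1$, so $w\in W^{3,t}_{loc}$ for all $t<\infty$. With ${\bf e}=\nabla w/|\nabla w|$ and $\lambda=\lambda(\psi\sqrt z)$, equation \eqref{E} becomes
\begin{equation}\label{weq}
\mathcal Lw:=\Delta w+(\lambda-1)D^2w({\bf e},{\bf e})=\lambda\psi'z+\sqrt z\,k(u,\psi\sqrt z)=:B(w,z).
\end{equation}
The function $B$ is $C^1$, with $B(w,1)=H(u)$ and $B_w(w,1)=-\psi(u)H'(u)$.

We have $D^2w({\bf e},{\bf e})=\langle\nabla z,\nabla w\rangle/(2z)$. We insert the value of $\Delta w$ given by \eqref{weq} into Bochner's formula
$$\tfrac12\Delta z=|D^2w|^2+\Ric(\nabla w,\nabla w)+\langle\nabla\Delta w,\nabla w\rangle .$$
Almost everywhere on $\{z\ge\frac12,\ |\nabla z|\le1\}$ this gives
$$\tfrac12\mathcal Lz=|D^2w|^2+\Ric(\nabla w,\nabla w)+zB_w+O(|\nabla z|),$$
with a uniform constant in the last term. The Cauchy--Schwarz inequality on ${\bf e}^\perp$ yields
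$$(N-1)|D^2w|^2\ge\big(\Delta w-D^2w({\bf e},{\bf e})\big)^2=B^2+O(|\nabla z|).$$
Therefore
\begin{equation}\label{boch}
\tfrac12\mathcal Lz\ge\frac{B^2}{N-1}+(N-1)\kappa z+zB_w-C|\nabla z| .
\end{equation}

Fix $o\in M$ and let $\rho=(1+\operatorname{dist}(o,\cdot)^2)^{1/2}$. For small $\eta>0$, the function $z-\eta\rho$ attains its maximum over $D$ at a point $x_\eta$, and $z(x_\eta)\to1$ as $\eta\to0$. Thus $u(x_\eta)\to s_0$ and $x_\eta$ is interior to $D$. By the Hessian comparison theorem and Calabi's trick, $\rho$ has a smooth upper support function at $x_\eta$ whose gradient is bounded, and whose Hessian is bounded from above, independently of $\eta$.

Bony's maximum principle for $W^{2,t}$ functions, $t>N$ \cite{Bo}, now provides points arbitrarily close to $x_\eta$ at which \eqref{boch} holds, $\mathcal Lz\le C\eta$ and $|\nabla z|\le C\eta$. We conclude by letting $\eta\to0$. \qed

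\subsection{Proof of Theorem A}

For $0\le\ve\le1$ we consider, for $s\in(\beta,\alpha)$ and $\psi>0$, the system
\begin{equation}\label{S}
\lambda(\psi)\psi'=H-k(s,\psi),\qquad \psi H'=\frac{H^2}{N-1}+(N-1)\kappa-\ve .
\end{equation}
Its coefficients are $C^1$. By Lemma \ref{touch}, if $\ve>0$ no solution $\psi$ can touch $\Psi$ from above at an interior point of an interval.

\step{Step 1: Estimates on the system} The constants below do not depend on $\ve$. There is $h_0>0$ such that $H'>0$ wherever $|H|\ge h_0$. Hence, for every $h\ge h_0$,
\begin{equation}\label{inv}
H(t)\le h\ \Rightarrow\ H\le h\ \text{ for }s\le t,\qquad H(t)\ge-h\ \Rightarrow\ H\ge-h\ \text{ for }s\ge t.
\end{equation}
By \eqref{nat}, $|k|\le C\psi$ when $\psi\ge1$. At such points $\psi'\le C\psi$ if $H\le h_0$, and $\psi'\ge-C\psi$ if $H\ge-h_0$. Given a solution on $[t_1,t_2]$ and a point $t$ of this interval, we integrate from $t_1$ if $H(t)\le h_0$, and from $t_2$ otherwise. We obtain a constant $\Gamma\ge1$ such that
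\begin{equation}\label{max}
\max_{[t_1,t_2]}\psi\le\Gamma\max\{1,\psi(t_1),\psi(t_2)\}.
\end{equation}

Next fix a strip $0<c\le\psi\le c'$. There $k$ is bounded. Hence, as long as $|H|$ is large, $\psi'/H$ lies between two positive constants and $|H'/H|\le C|\psi'|$. Then $\psi$ is monotone and $\log|H|$ varies by at most $C(c'-c)$. This proves the following property.

\smallskip
\noindent{\bf(P)} {\it There are $h_1$ and $C$, depending on the strip, such that if a solution stays in the strip on an interval $I$ and $|H(t)|\ge h_1$ for some $t\in I$, then on $I$ the ratio $H/H(t)$ lies in $[C^{-1},C]$ and $\psi'/H(t)\ge C^{-1}$. In particular $|I|\le Cc'/|H(t)|$.}

\step{Step 2: Shooting} Let $\beta<s_1<s_2<\alpha$ and $0<\ve\le1$. We claim that \eqref{S} has a solution on $[s_1,s_2]$ such that
\begin{equation}\label{bvp}
\psi\ge\Psi,\qquad \psi(s_1)=\Psi(s_1),\qquad \psi(s_2)=\Psi(s_2)+\ve .
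\end{equation}
Set $c=\inf_{[s_1,s_2]}\Psi>0$, $K=\max\Psi$ and $K'=\Gamma(K+1)+1$. Let $\psi_h$ be the solution with $\psi_h(s_2)=\Psi(s_2)+\ve$ and $H(s_2)=h$, continued to the left.

We call $h$ {\it high} if there is $t\in[s_1,s_2]$ such that $\psi_h$ exists and exceeds $\Psi$ on $[t,s_2]$, and either $t=s_1$ or $\psi_h(t)>K'$. The set of high values is open, since $\Psi$ is upper semicontinuous.

We apply (P) in the strip $[c/2,K'+1]$. If $h$ is very negative, $\psi_h$ rises monotonically above $K'$ within a distance $O(1/|h|)$ to the left of $s_2$. On that interval $\Psi<\Psi(s_2)+\ve$, so $h$ is high. If $h$ is very large, $\psi_h$ falls monotonically to $c/2$ within a distance $O(1/h)$, so $h$ is not high. Hence some $h^*$ is a limit of high values without being high. We write $\psi=\psi_{h^*}$.

Let $t$ be the infimum of the levels $t'\ge s_1$ such that $\psi$ exists and exceeds $\Psi$ on $[t',s_2]$. Then $t<s_2$. Since $h^*$ is not high, $c\le\psi\le K'$ on $(t,s_2]$. By (P), $H$ is bounded there and the solution extends beyond $t$. Moreover $\psi(t)\le\Psi(t)$, for otherwise either $t$ would not be minimal or $h^*$ would be high.

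By \eqref{max}, $\psi<K'$ on $[t-\delta,s_2]$ for some $\delta>0$, and the same holds for $\psi_h$ when $h$ is close to $h^*$. If such an $h$ is high, then necessarily $\psi_h>\Psi$ on $[\max\{s_1,t-\delta\},s_2]$. In the limit, $\psi\ge\Psi$ on this interval, with equality at $t$. Interior contact being impossible, $t=s_1$ and \eqref{bvp} holds.

\step{Step 3: Passage to the limit} Take $s_1^j\downarrow\beta$, $s_2^j\uparrow\alpha$ and $\ve_j\to0$, and let $(\psi_j,H_j)$ be given by Step 2. Then $\Psi\le\psi_j\le K'$. By Lemma \ref{prof}, the values of $\psi_j$ at $s_1^j$ and $s_2^j$ tend to $0$.

By Lemma \ref{prof} and (P), the $H_j$ are uniformly bounded on compact subintervals of $(\beta,\alpha)$. Hence a subsequence converges locally to a solution $(\psi,H)$ of \eqref{S} on $(\beta,\alpha)$, with $\ve=0$ and $\psi\ge\Psi$.

We must exclude boundary layers. Fix $s_0\in(\beta,\alpha)$. By \eqref{inv}, $H_j\le C$ to the left of $s_0$ and $H_j\ge-C$ to its right. The function $\mathcal E(\xi)=\int_0^\xi\lambda A$ satisfies
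$$\big(\mathcal E(\psi_j)\big)'=A(\psi_j)H_j-f(s,\psi_j),$$
and $f$ is bounded on $[\beta,\alpha]\times[0,K']$. Integrating from the endpoints and letting $j\to\infty$, we find
$$\mathcal E(\psi(s))\le C(s-\beta)\ \text{ for }s\le s_0,\qquad \mathcal E(\psi(s))\le C(\alpha-s)\ \text{ for }s\ge s_0 .$$
Thus $\psi\to0$ at both ends.

\step{Step 4: End of the proof} The map $r(s)=\int_s^{s_0}dt/\psi(t)$ sends $(\beta,\alpha)$ onto an interval $(a,b)$. Its inverse $v$ satisfies $v'=-\psi(v)$, which gives \eqref{grad} and the conditions at the endpoints. In the variable $r$, \eqref{S} reads
$$\frac{d}{dr}A(|v'|)+HA(|v'|)=f(v,|v'|),\qquad \frac{dH}{dr}=-\frac{H^2}{N-1}-(N-1)\kappa .$$
It remains to define $\vp>0$ by $(N-1)\vp'/\vp=H$. \qed

\section{Global solutions}

\subsection{Radial solutions. Proof of Theorem B}

\step{Step 1: From a solution to a ground state} Let $u$ be a nonconstant bounded positive solution on a manifold with $\Ric\ge0$. Let $v$ and $\vp$ be given by Theorem A with $\kappa=0$. Since $f\ge0$, the positive function $\vp^{N-1}A(|v'|)$ is nondecreasing. As $v'(b^-)=0$, the affine function $\vp$ tends to infinity at $b$. Hence $b=\infty$, and after a translation and a normalization $\vp(r)=r$ and $a\ge0$. Thus $v$ is an exterior ground state, with $v(a)=\sup u$ and $v(\infty)=\inf u$.

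\step{Step 2: Filling the ball} Conversely, let $v$ be an exterior ground state and $\alpha=v(a)$. If $a=0$ or $f(\alpha,0)=0$, then $v(\max\{|x|,a\})$ is a $C^1$ weak solution in $\R^N$. Together with Step 1 this proves (ii), since positive radial solutions are nonincreasing and therefore bounded.

\step{Step 3: Closing with a cap} It remains to prove (i) when $a>0$ and $f(\alpha,0)>0$. Choose $\tilde f$ on $\R\times[0,\infty)$, continuous, $C^1$ for $\xi>0$, equal to $f$ near $(\alpha,0)$, and such that $0<c_1\le\tilde f\le c_2$. Fix $r_0>a$ close to $a$, so that $y_0=A(|v'(r_0)|)$ is small.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\frac12,\infty)$. For $\tau\in(0,r_0)$ define $\vp=\vp_\tau$ on $[\tau,\infty)$ by
$$\frac{\vp}{\vp'}=r-\tau\chi\Big(\frac{r_0-r}{r_0-\tau}\Big),\qquad \vp=r-\tau\ \text{ near }\tau .$$
The right-hand side of the differential equation has derivative at least $1$, so $\vp$ is increasing and concave. It is a multiple of $r$ for $r\ge r_0$. The metric $dr^2+\vp^2g_{S^{N-1}}$ is therefore smooth, flat near the pole and conical outside a compact set, and it has nonnegative sectional curvature.

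We solve $Y'=\vp^{N-1}\tilde f(V,|V'|)$, where $Y=\vp^{N-1}A(|V'|)$, backwards from $r_0$ with the Cauchy data of $v$, as long as $V'<0$ and $r>\tau$. Put $I(r)=\int_\tau^r\vp^{N-1}$. By concavity,
$$(r-\tau)/N\le\vp^{1-N}I\le r-\tau .$$
Let $T_1$ be the set of $\tau$ such that $Y<c_1I$ at some point, and $T_2$ the set of $\tau$ such that $Y>c_2I$ at some point. Both sets are open. They are disjoint: since $c_1I'\le Y'\le c_2I'$, in the first case $Y$ vanishes before $\tau$ is reached, while in the second $Y(\tau^+)>0$.

Testing at $r_0$ shows that $\tau\in T_1$ if $r_0-\tau>Ny_0/c_1$, and $\tau\in T_2$ if $r_0-\tau<y_0/c_2$. Hence some $\tau$, with $r_0-\tau=O(y_0)$, belongs to neither set. For this value $c_1I\le Y\le c_2I$, so $V$ exists on $(\tau,r_0]$ and $A(|V'|)\le c_2(r-\tau)$.

Thus $V'(\tau^+)=0$, and $(V,|V'|)$ stays in the region where $\tilde f=f$ if $r_0$ is close enough to $a$. Continued by $v$ for $r\ge r_0$, the function $V$ is the required solution. \qed

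\noindent{\it Proof of Corollary B-1.} If $v$ were an exterior ground state, $Y=r^{N-1}A(|v'|)$ would satisfy $Y(a)=0$ and $Y'\le CY$ near $a$. Then $Y$ would vanish near $a$, contrary to \eqref{gs}. \qed

In the next two proofs $A(\xi)=\xi^{m-1}$ with $m<N$. We set $\varrho=\frac{N-m}{m-1}$ and $\xi=-v'$. For an exterior ground state $r^{\varrho+1}\xi$ is nondecreasing, and $v(r)\ge\int_r^\infty\xi$. Hence
\begin{equation}\label{sup}
r\xi\le\varrho v\ \text{ on }(a,\infty),\qquad \xi\ge cr^{-\varrho-1}\ \text{ for large }r .
\end{equation}

\subsection{Proof of Theorem C}

Let $v$ be the exterior ground state of Step 1 above, with $v(a)=\alpha=\sup u$. As in \cite[Section 3.1]{BGV}, we remove the gradient term by changing the operator and the dimension. Put
$$l=m-q>1,\qquad \nu=1+(N-1)\frac{l-1}{m-1},\qquad Y=r^{\nu-1}\xi^{l-1}.$$
Then $\nu-l=\varrho(l-1)$ and $p_c+1=\frac{\nu l}{\nu-l}$. After multiplying $g$ by $\frac{l-1}{m-1}$, which does not affect \eqref{poh}, we have $Y'=r^{\nu-1}g(v)$. Also $v(\infty)=0$, since otherwise $Y\ge cr^\nu$ for large $r$ and $\xi\to\infty$.

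Let $G(s)=\int_0^sg$ and
$$E=\frac{l-1}l\,\xi^l+G(v),\qquad \Pi=r^\nu E-\frac{\nu-l}l\,Yv .$$
A direct computation gives
$$E'=-\frac{\nu-1}r\,\xi^l,\qquad \Pi'=r^{\nu-1}\Big(\nu G(v)-\frac{\nu-l}l\,vg(v)\Big)\ge0 .$$
Since $\Pi(a)=a^\nu G(\alpha)\ge0$, we have $\Pi\ge0$. This inequality can be written as
$$-E'\le\Big(l+\frac l\varrho\Big)E\,\frac\xi v ,$$
so $Ev^{-l-l/\varrho}$ is nondecreasing.

On the other hand $E(\infty)=0$, and \eqref{sup} yields
$$E(r)=(\nu-1)\int_r^\infty\xi^l\,\frac{dt}t\le Cv^lr^{-l}.$$
Comparing the two bounds, we get $v\le Cr^{-\varrho}$ for large $r$, and then $\Pi\le r^\nu E\le Cr^{-\varrho}$. As $\Pi$ is nonnegative and nondecreasing, $\Pi\equiv0$. Hence equality holds in \eqref{poh} on $(0,\alpha)$, which means that $g(s)=cs^{p_c}$ there. \qed

\subsection{A monotonicity formula. Proof of Theorem D}

Here $\Delta_A=\Delta$. We average $f$ in the gradient variable:
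$$\bar f(s,\xi)=\int_0^1f(s,\tau\xi)\,\tau^{N-1}d\tau,\qquad\text{so that}\quad \xi\bar f_\xi=f-N\bar f .$$
If $f$ is nondecreasing in $\xi$, then $\bar f_\xi\ge0$ and $f\ge N\bar f$. For a parameter $\ell>0$ we set
$$\mathcal D=\frac{N+2}\ell\bar f-s\bar f_s-\xi\bar f_\xi ,$$
which is the average of the same expression formed with $f$.

\begin{lemma}\label{mono}
Let $N\ge2$, and let $f$ be continuous, nondecreasing in $\xi$ and $C^1$ for $\xi>0$, with $f_s$ continuous up to $\xi=0$. Let $v>0$ satisfy $\xi=-v'>0$ and $(r^{N-1}\xi)'=r^{N-1}f(v,\xi)$ on $(a,b)$, with $a\ge0$ and $\xi(a^+)=0$. Define
$$\sigma=\frac\xi{\ell v},\qquad d=\frac1r-\sigma,\qquad Q=\bar f(v,\xi)-\xi d,\qquad W=\xi^Nv^{-(N^2-N+2)/\ell}.$$
Then $WQ\to0$ as $r\to a$, and
\begin{equation}\label{id}
(WQ)'=W\xi\left[\Big(\frac f\xi-Nd\Big)^2+\frac{\mathcal D}v+(\ell-N+2)\,\sigma\,(\bar f_\xi+\sigma)\right].
\end{equation}
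\end{lemma}

The first assertion holds because $\xi\to0$ while $\xi/r$ stays bounded. The identity is verified in the Appendix.

\medskip
\noindent{\it Proof of Theorem D.} Let $v$ be the exterior ground state associated with $u$, and take $\ell=N-2$. By \eqref{deg}, $\mathcal D\ge0$, so $WQ$ is nonnegative and nondecreasing. By \eqref{sup}, $d\ge0$, and for large $r$, with $\theta=\frac{N^2-N+2}{N-2}>N$,
$$W\le C\xi^{N-\theta}r^{-\theta}\le Cr^{(N-1)(\theta-N)-\theta}=Cr^2 .$$
If $WQ\not\equiv0$, then $f\ge N\bar f\ge NQ\ge cr^{-2}$ along the solution for large $r$. This gives $\xi\ge c/r$, which is impossible since $v>0$.

Hence $Q\equiv0$, and \eqref{id} shows that $f=N\xi d=N\bar f$ and $\mathcal D=0$ along the solution. The first relation and the monotonicity of $f$ imply $f(v,t)=f(v,0)$ for $0\le t\le\xi$. The second then gives $sf_s(s,0)=\frac{N+2}{N-2}f(s,0)$ on the range of $v$. By \eqref{grad} and continuity, $f(u,|\nabla u|)=cu^{\frac{N+2}{N-2}}$ on $M$. Finally $c>0$, because $v$ is not constant. \qed

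\section{Separable solutions}

\subsection*{Uniform bounds: Proof of Theorem E}

Put $P=p+q$ and $\omega=(\mu\gamma^{-q})^{1/(P-1)}u$, and multiply the metric by $\mu$. Then $\Ric\ge0$ still holds, and $-\Delta u=f(u,|\nabla u|)$ with
$$f=f_0-s,\qquad f_0(s,\xi)=s^P\big(1+\mu\gamma^{-2}\xi^2s^{-2}\big)^{q/2}\ge s^P .$$
The function $f_0$ is nondecreasing in $\xi$ and homogeneous of degree $P$.

We have to bound $\alpha=\max u$. At a minimum point of $u$ we see that $\beta=\min u\le1$, and we may assume that $u$ is not constant. Let $v$ and $\vp$ be given by Theorem A, with $\kappa=0$ and $N=n$, and let $\xi=-v'$.

\step{Step 1: The case $\vp'\le0$} Let $F(s)=\frac{s^{P+1}}{P+1}-\frac{s^2}2$. Then $\xi'\ge f\ge F'(v)$, so $\frac12\xi^2+F(v)$ is nondecreasing. Hence $F(\alpha)\le F(\beta)\le0$, which bounds $\alpha$.

\step{Step 2: The case $\vp=r$, at high levels} Choose $\ell>n-2$ with $P\ell<n+2$. Since $\bar f=\bar f_0-s/n$ and $\bar f_0\ge s^P/n$,
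$$\mathcal D=\Big(\frac{n+2}\ell-P\Big)\bar f_0-\Big(\frac{n+2}\ell-1\Big)\frac sn\ge0\qquad\text{for }s\ge s_*,$$
where $s_*\ge2$ depends only on $n$ and $P$. Assume $\alpha>s_*^2$. While $v\ge s_*$, Lemma \ref{mono} gives $Q\ge0$, hence $f\ge n\xi d$.

Set $t=\log(\alpha/v)$, $\eta=\xi/v$ and $X=r\eta$. Using also $f\ge0$ at these levels, we find
$$\frac{dX}{dt}=X-(n-2)+\frac{rf}\xi\ge X-(n-2)+n\Big(1-\frac X\ell\Big)_+\ge\min\{2,\ell-n+2\}>0 .$$
If $\alpha$ is larger than a constant depending on $n$ and $P$, it follows that $X\ge4(n-1)$ for $s_*\le v\le\sqrt\alpha$. On this range
$$\frac{d\eta}{dt}=\eta-\frac{n-1}r+\frac f\xi\ge\frac34\,\eta+\frac{s_*^{P-1}-1}\eta\ge c(P)>0 .$$
Enlarging the constant, we obtain $\eta\ge2$ and $r\eta\ge4(n-1)$ at the point where $v=s_*$.

\step{Step 3: End of the proof} At all levels $\eta'\ge\eta^2-\frac{n-1}r\eta-1$, because $f\ge-s$. So $\eta'\ge\frac34\eta^2-1>0$ whenever $\eta\ge2$ and $r\eta\ge4(n-1)$, and these two inequalities persist up to $b$. This contradicts $\xi(b^-)=0$ and $v(b^-)=\beta>0$. Hence $\alpha\le C(n,P)$. \qed

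\section{Two examples: Proof of Theorem F}

\subsection{A nonradial solution without radial ones}

Put $n=N-2$, $j=\lfloor 9N/10\rfloor$, $\gamma_1=\frac{j-2}2$, $\gamma=j-3$ and $L=\frac n2-\gamma_1$. For large $N$,
\begin{equation}\label{par}
L>2,\qquad L^2\ge2(n-\gamma_1),\qquad 2\gamma>n,\qquad \gamma-\sqrt{\gamma(n-\gamma)}>\gamma_1 .
\end{equation}

In $\R^j$ we take $U=(1+r^2)^{-\gamma_1}$ up to the radius $r_0$ where $-rU'/U=\gamma$, and we continue it in a $C^1$ way by a multiple of $r^{-\gamma}$. Then $-\Delta U=c_1U^{p_1}$ for $r<r_0$ and $-\Delta U=c_2U^p$ for $r>r_0$, where $c_1,c_2>0$, $p_1=1+2/\gamma_1$ and $p=1+2/\gamma$.

We smooth $U$ in $\{|r-r_0|<\delta\}$, by mollifying at a much smaller scale and patching with a cut-off function. In this set $U'<0$, and $-\Delta U$ stays between two positive constants independent of $\delta$. Thus $-\Delta U=f(U)$, where $f$ is smooth and positive for $s>0$ and
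$$f=c_2s^p\ \text{ on }[0,s_-],\qquad f=c_1s^{p_1}\ \text{ on }[s_+,\infty),\qquad s_+-s_-=O(\delta).$$
As a function of the first $j$ coordinates, $U$ is a bounded positive solution in $\R^N$.

Suppose that $v$ is a positive radial solution in $\R^N$. It decreases to $0$. Set $X=r|v'|/v$ and $Z=rf(v)/|v'|$, and denote by a dot the derivative in $\log r$. Then $\dot X=X(X+Z-n)$, and $(X,Z)\to(0,N)$ as $r\to0$. Moreover $X\le n$ by \eqref{sup}. Since $f(s)\le Cf(s')$ for $s\le s'$, we also have $Z\le C$, uniformly in $\delta$.

\step{Step 1: The levels above $s_+$} There $\dot Z=Z(N-p_1X-Z)$. Put $e=1-X/\gamma_1$ and $D=X+Z-n-Le$. Near $r=0$ we have $D<0$, and as long as $D\le0$ we have $\dot X\le LXe$, hence $e>0$. At a first zero of $D$ we would have $Z>n-\gamma_1$ and
$$\dot D=e\Big[L\Big(1+\frac L{\gamma_1}\Big)X-(L-2)Z\Big]<e\big[2(n-\gamma_1)-L^2\big]\le0,$$
which is impossible. Thus $X<\gamma_1$ while $v\ge s_+$.

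The derivative of $X$ with respect to $\log(1/v)$ is $X+Z-n$, which is bounded. Hence, whatever the value of $v(0)$, there is a point where $v\le s_-$ and $X\le\gamma_1+O(\delta)$.

\step{Step 2: The levels below $s_-$} There $w=r^\gamma v$ satisfies
$$\ddot w+(n-2\gamma)\dot w-\gamma(n-\gamma)w+c_2w^p=0 .$$
Both $w$ and $\dot w$ are bounded, because $c_2w^{p-1}=XZ$ and $\dot w=(\gamma-X)w$. The energy
$$\tfrac12\dot w^2-\tfrac12\gamma(n-\gamma)w^2+\tfrac{c_2}{p+1}w^{p+1}$$
has derivative $(2\gamma-n)\dot w^2\ge0$. It therefore increases to its value at an equilibrium, which is nonpositive. Hence $(\gamma-X)^2\le\gamma(n-\gamma)$ at all these levels. For small $\delta$ this contradicts Step 1 and \eqref{par}, and (i) follows. \qed

\subsection{An unbounded solution without bounded ones}

Let $\phi(t)=\log(1+e^{-t})$, so that $\phi'=-(1-e^{-\phi})$ and $\phi''=e^{-\phi}(1-e^{-\phi})$. With $x=(x',x_N)$ we set
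$$w=|x'|^2+\phi(x_N),\qquad u=w^{-1/2}.$$
The function $u$ is smooth, positive and unbounded.

We have $|\nabla w|^2=4w-\chi(\phi)$, where $\chi(y)=4y-(1-e^{-y})^2$ satisfies $\chi(0)=0$ and $\chi'\ge\frac72$. Hence $\phi''=\Theta(\chi(\phi))$ for some smooth function $\Theta:\R\to[-1,1]$. Since $|\nabla u|=\frac12u^3|\nabla w|$, a computation gives $-\Delta u=f_1(u,|\nabla u|)$, where
$$f_1(s,\xi)=\tfrac12s^3\Big[2N-8+\Theta\big(4s^{-2}(1-\xi^2s^{-4})\big)+6(1-\xi^2s^{-4})\Big].$$
From $0<\phi\le w$ we deduce
$$\xi_0(u)\le|\nabla u|\le u^2,\qquad \xi_0(s):=\tfrac12s^3\big(1-e^{-s^{-2}}\big)>0 .$$

For $N\ge5$ we have $0\le f_1\le Cs^3$ when $\xi^2\le\frac76s^4$. We multiply $f_1$ by a smooth cut-off function which equals $1$ for $\xi_0(s)\le\xi\le s^2$, and vanishes for $\xi\le\frac12\xi_0(s)$ and for $\xi^2\ge\frac76s^4$. This gives a source $f$ for which $u$ is still a solution. By Corollary B-1, all bounded positive solutions are constant. \qed

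\section{Appendix}

We verify \eqref{id}. Put $\ve=\ell-N+2$ and $e=f/\xi-Nd$. Since $1/r=d+\sigma$ and $v'/v=-\ell\sigma$,
$$\frac{\xi'}\xi=e+d-(N-1)\sigma,\qquad \frac{\sigma'}\sigma=e+d-\sigma+\ve\sigma,\qquad \frac{W'}W=N(e+d)+2\sigma .$$
From $d'=-(d+\sigma)^2-\sigma'$ we get
$$(\xi d)'=\xi\big[e(d-\sigma)-(N+2)d\sigma-\ve\sigma^2\big].$$
The definition of $\mathcal D$ gives $-\xi\bar f_s=\ell\sigma(\mathcal D+\xi\bar f_\xi)-(N+2)\sigma\bar f$. Hence
$$\frac d{dr}\bar f(v,\xi)=\ell\sigma\mathcal D-(N+2)\sigma\bar f+\xi\bar f_\xi\,(e+d-\sigma+\ve\sigma).$$
We subtract, and use $\xi\bar f_\xi=f-N\bar f=\xi e-NQ$ in the term which does not contain $\ve$:
\begin{align*}
Q'&=\ell\sigma\mathcal D+\ve\sigma\xi(\bar f_\xi+\sigma)-(N+2)\sigma Q+(\xi e-NQ)(e+d-\sigma)-\xi e(d-\sigma)\\
&=\xi\Big[e^2+\frac{\mathcal D}v+\ve\sigma(\bar f_\xi+\sigma)\Big]-\big[N(e+d)+2\sigma\big]Q .
\end{align*}
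The last bracket equals $W'/W$, and \eqref{id} follows. \qed

\end{document}
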